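\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\C}{\mathbb C}\nc{\Z}{\mathbb Z}\nc{\R}{\mathbb R}
\nc{\BH}{\mathbb H}\nc{\BS}{\mathbb S}\nc{\FT}{\mathbb F}
\nc{\cB}{\mathcal B}\nc{\cC}{\mathcal C}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}\nc{\cI}{\mathcal I}\nc{\cK}{\mathcal K}
\nc{\cL}{\mathcal L}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}
\nc{\cS}{\mathcal S}\nc{\cU}{\mathcal U}\nc{\cV}{\mathcal V}\nc{\cX}{\mathcal X}
\nc{\cY}{\mathcal Y}\nc{\cZ}{\mathcal Z}
\nc{\fg}{\mathfrak g}\nc{\fh}{\mathfrak h}\nc{\fk}{\mathfrak k}\nc{\fl}{\mathfrak l}
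\nc{\fm}{\mathfrak m}\nc{\fp}{\mathfrak p}\nc{\ft}{\mathfrak t}\nc{\fu}{\mathfrak u}
\nc{\fz}{\mathfrak z}
\nc{\Bun}{\on{Bun}}\nc{\Perv}{\on{Perv}}\nc{\Ch}{\on{Ch}}\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}\nc{\Ind}{\on{Ind}}\nc{\Res}{\on{Res}}\nc{\IC}{\on{IC}}
\nc{\Loc}{\on{Loc}}\nc{\Perm}{\on{Perm}}\nc{\Mack}{\on{Mack}}
\nc{\sgn}{\mathrm{sgn}}\nc{\reg}{\mathrm{reg}}\nc{\op}{\mathrm{op}}
\nc{\fmod}{\text{-}\mathrm{mod}_{\mathit{fin}}}
\nc{\J}{\mathsf J}\nc{\sm}{\mathsf m}\nc{\eps}{\epsilon}

\title{Integral elliptic Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any reductive group $G$, we enlarge the elliptic Springer embedding of Ben-Zvi and Nadler from the double affine Weyl group to a double affine Schur algebra, and from complex to integral coefficients. For $GL_n$ the result is an equivalence over $\Z$. Over an algebraically closed field of rather good characteristic, we identify the whole category of perverse sheaves with nilpotent singular support on semistable $G$-bundles, in any degree, with modules over a product of such algebras. We show that this fails in every other characteristic. In all characteristics, we classify the simple elliptic character sheaves on the moduli of all $G$-bundles.
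\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a connected reductive group over $\C$ with maximal torus $T$, coweight lattice $\Lambda$, root system $\Phi$ and Weyl group $W$, and $E$ is a smooth complex elliptic curve. Sheaves are taken in the classical topology, with coefficients in a commutative Noetherian ring $k$ of finite global dimension. For a $k$-algebra $R$, we write $R\fmod$ for the modules that are finitely generated over $k$.

\subsection{Springer theory and its coefficients}

\subsubsection{Rational setting}
For $k=\C$, Springer theory places the representations of $W$ among the equivariant perverse sheaves on the nilpotent cone, and Lusztig \cite{Lu} accounts for the remaining sheaves by cuspidal data. Fourier transform turns these into the perverse sheaves on $\fg/G$ with nilpotent singular support \cite{Mi}; see \cite{Sa} for modular coefficients.

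Over a field of characteristic $\ell$, the correspondence was constructed by Juteau \cite{Ju} and generalized by Achar, Henderson, Juteau and Riche \cite{AHJR1,AHJR2,AHJR3}. Here group algebras no longer describe the category. For $GL_n$, Mautner \cite{Ma} showed that the Schur algebra does. Following \cite{AHJR4}, we call $\ell$ \emph{rather good} if it is zero, or is a good prime for $G$ that does not divide $|\pi_0Z(G)|$. Such a prime may well divide $|W|$.

\subsubsection{Elliptic setting}
Let $W_E=(\pi_1(E)\otimes\Lambda)\rtimes W$. For $k=\C$ and $[G,G]$ simply connected, Ben-Zvi and Nadler \cite{BZN} constructed a fully faithful functor
$$
\C[W_E]\fmod\hookrightarrow\Perv_\cN(\Bun_G^{ss,0}(E),\C)
$$
to perverse sheaves with nilpotent singular support on degree zero semistable bundles. Fr\u a\c til\u a \cite{Fr} extended the underlying small map to all groups and degrees. Li and Nadler \cite{LN} glued the semistable moduli from adjoint quotients of Lie algebras. Fr\u a\c til\u a, Gunningham and Li \cite{FGL} stratified it, and anticipated a decomposition of its sheaves by cuspidal data, like those for $\fg/G$ and $G/G$ in \cite{Gu,Li}. Hennecart \cite{He} classified the simple nilpotent perverse sheaves on the stack of coherent sheaves on $E$. These works concern the geometry, or coefficients of characteristic zero.

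\subsection{Integral elliptic Springer theory}
The group $W_E$ acts on $V=H_1(E,\R)\otimes\Lambda$. For $v\in V$, let $W_v\subset W_E$ be the finite group generated by the reflections
$$
x\mapsto x-\alpha(x-v)\otimes\alpha^\vee,\qquad \alpha\in\Phi,\quad \alpha(v)\in\pi_1(E).
$$
Summing over the finitely many conjugacy classes of these groups, define the \emph{double affine Schur algebra}
$$
\BS_E=\End_{k[W_E]}\Big(\bigoplus k[W_E/W_v]\Big)^{\op}.
$$

\begin{thm}\label{intro1}
For every $G$ and every $k$, there is a fully faithful, right exact functor
$$
\cS_E:\BS_E\fmod\hookrightarrow\Perv_\cN(\Bun_G^{ss,0}(E),k).
$$

(1) If $Z(G)$ is connected and all simple factors of $G$ have type $A$, then $\cS_E$ is an equivalence.

(2) Let $k$ be an algebraically closed field of characteristic $\ell$. The image of $\cS_E$ is a direct factor if and only if $\ell$ is rather good. It is the whole category if and only if $G$ is as in (1).
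\end{thm}

\begin{remark}
The trivial group is among the $W_v$, so $\rho\mapsto\bigoplus(\rho\otimes\sgn)^{W_v}$ embeds $k[W_E]\fmod$ fully faithfully into $\BS_E\fmod$. Thus the theorem of \cite{BZN} holds for all $G$ and $k$. For $k=\C$ the composite is middle extension from the regular semisimple locus, as it is there. Over $\Z$ the Schur algebra sees more, including sheaves that vanish on that locus.
\end{remark}

The rest of the category is governed by finitely many \emph{cuspidal data} $c$. Each has a twisted group algebra $\BH_c$ of a crystallographic group. In rather good characteristic, those coming from characteristic zero also have a Schur algebra $\BS_c$.

\begin{thm}\label{intro2}
Let $k$ be an algebraically closed field of characteristic $\ell$.

(1) If $\ell$ is rather good, then for every degree $d$ there is an equivalence
$$
\Perv_\cN(\Bun_G^{ss,d}(E),k)\simeq\bigoplus_c\BS_c\fmod,
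$$
where $c$ runs over the characteristic zero cuspidal data of degree $d$.

(2) For every $\ell$, the simple objects of $\Perv_\cN(\Bun_G(E),k)$ are classified by a Harder--Narasimhan stratum, a cuspidal datum $c$ for the corresponding component of $\Bun_L^{ss}(E)$, and a finite-dimensional simple $\BH_c$-module.
\end{thm}

\begin{remark}
All statements concern abelian categories. When $\ell$ is not rather good, we obtain the embeddings and the simple objects, but not a presentation of the whole category.
\end{remark}

The proof starts from the projective sheaves on nilpotent cones found by Achar and Mautner \cite{AM}. We show that their Fourier transforms are recovered from permutation local systems by a formula that is local on the moduli. This lets us glue them along charts like those of \cite{LN}. On the algebraic side, Yoshida's description \cite{Yo} of cohomological Mackey functors shows that modules over $\BS_c$ are also local objects.

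Section~\ref{main} gives the precise statements, Section~\ref{rem} recalls what we need about Lie algebras, and Section~\ref{proofs} contains the proofs.

\section{Main statements}\label{main}

Fix $d\in\pi_1(G)$ and let $\cX=\Bun_G^{ss,d}(E)$, a nonempty connected smooth stack \cite{Ra,FM}. Its covectors are sections of the adjoint bundle, and $\cN\subset T^*\cX$ consists of the nilpotent ones. We call a sheaf \emph{nilpotent} if its singular support lies in $\cN$. Since $\cN$ is an algebraic Lagrangian, we may work analytically.

Fix a $C^\infty$ bundle of degree $d$, with complex gauge group $\cG$, and a linear coordinate $\zeta$ on the universal cover of $E$. For a $\bar\partial$-operator $v$ and a smooth section $\xi$ of the adjoint bundle, write $v+\xi$ for $v+\xi\,d\bar\zeta$. If $v$ is polystable, its stabilizer $A_v\subset\cG$ is reductive. Put $H_v=A_v^\circ$, and write $\fz(-)$ for the center of a Lie algebra.

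\begin{defn}
A \emph{flat} is an affine space $F=v+\fz(\fh_v)$ with $v$ polystable. We write $N_F\subset\cG$ for its stabilizer, $H_F$ for the identity component of its pointwise stabilizer, and $F^\reg=\{v\in F:H_v=H_F\}$.

Over an algebraically closed field, a \emph{cuspidal datum} is a triple $c=(F,\cO,\cE)$, where $\cO$ is a nilpotent orbit of $K=H_F$ and $\cE$ is an irreducible cuspidal local system on $\cO/K$. It is \emph{principal} if $K$ is a torus, so that $\cO=0$ and $\cE=k$. Over other rings we consider only principal data.
\end{defn}

We will see that there are finitely many data up to $\cG$, exactly one of them principal. Let $N_c\subset N_{F,\cO}$ be the stabilizers in $\cG$ of $c$ and of $(F,\cO)$, and put
$$
W_c=N_c/K,\qquad \BH_c=\bigoplus_{n\in W_c}\Hom(\cE,n_*\cE).
$$
The group $W_c$ contains the lattice $\pi_1(E)\otimes X_*(Z(K)^\circ)$ with finite index, and $\BH_c$ is a twisted group algebra whose twist is trivial on this lattice. For a subgroup $H\subset\cG$ containing $K$, let $W_c^H=(N_c\cap H)/K$, and let $\BH_c^H$ be the corresponding subalgebra.

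The functor $\Hom_K(\cE,-)$ identifies $\cE$-isotypic local systems on $\cO/N_c$ with $\BH_c$-modules. Given a module $\rho$, pull its local system back to $(F^\reg\times\cO)/N_c$ and push it forward along the finite covering of
$$
\cY_c=(F^\reg\times\cO)/N_{F,\cO}.
$$
Call the result $\cL_c(\rho)$, shifted so as to be perverse. Addition defines a locally closed embedding $j:\cY_c\to\cX$.

\begin{thm}\label{simples}
Let $k$ be an algebraically closed field.

(1) Each $j_{!*}\cL_c$ is a fully faithful functor $\BH_c\fmod\to\Perv_\cN(\cX,k)$. Every simple object of the target is $j_{!*}\cL_c(\rho)$ for a pair $(c,\rho)$, unique up to $\cG$, with $\rho$ simple.

(2) For each Harder--Narasimhan stratum, with associated component $\cX_L$ of $\Bun_L^{ss}(E)$, middle extension embeds $\Perv_\cN(\cX_L,k)$ into $\Perv_\cN(\Bun_G(E),k)$. Every simple object of the latter comes from a unique stratum and a unique simple object.
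\end{thm}

We define Schur algebras in two settings:
\begin{itemize}
\item[(I)] $k$ is arbitrary and $c$ is principal;
\item[(II)] $k$ is an algebraically closed field of rather good characteristic, and $c$ is \emph{$0$-cuspidal}, meaning that $\cE$ is the reduction of a cuspidal local system in characteristic zero.
\end{itemize}
In both, for each flat $F'\subset F$, Lemma~\ref{proj} gives a canonical character $\eps^{F'}$ of the finite twisted group algebra $\BH_c^{F'}:=\BH_c^{H_{F'}}$. In (I) it is the sign character. Summing over the $W_c$-orbits of flats $F'\subset F$, set
$$
\BS_c=\End_{\BH_c}\Big(\bigoplus_{F'}\BH_c\otimes_{\BH_c^{F'}}\eps^{F'}\Big)^{\op}.
$$

\begin{thm}\label{schur}
In settings (I) and (II) there is a fully faithful, right exact functor $\cS_c:\BS_c\fmod\to\Perv_\cN(\cX,k)$.

(1) In (I), it is an equivalence if $G$ has type $A$ and connected center.

(2) In (II), the sum of the $\cS_c$ over the $\cG$-classes of $0$-cuspidal data is an equivalence.
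\end{thm}

\begin{thm}\label{sharp}
Let $d=0$, let $c$ be principal, and let $k$ be an algebraically closed field whose characteristic is not rather good. Then the image of $\cS_c$ is not a direct factor of $\Perv_\cN(\cX,k)$.
\end{thm}

\begin{example}\label{degzero}
Take $d=0$ and the principal flat $F=\bar\partial+\ft$ on the trivial bundle. A map $f:E\to T$ with $f^{-1}\bar\partial f$ constant is a constant times a continuous homomorphism. Hence $N_F=\Hom(E,T)\rtimes N_G(T)$, and $(F,W_c)$ is identified with $(V,W_E)$. The roots of $H_v$ are the $\alpha$ whose line bundle is trivial, so its Weyl group is $W_v$. Twisting by the sign character gives $\BS_c\simeq\BS_E$.
\end{example}

\begin{example}
Take $G=GL_n$ and $m=\gcd(n,d)$. A principal flat passes through the sum of $m$ copies of a stable bundle. Here $W_c=(\Z^2)^m\rtimes S_m$, and the subgroups attached to flats are the conjugates of the Young subgroups. For $R=k[x^{\pm1},y^{\pm1}]$, the module $(R^m)^{\otimes m}$ is a sum of the corresponding permutation modules, each occurring at least once. So for every $k$, including $\Z$,
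$$
\Perv_\cN(\Bun_{GL_n}^{ss,d}(E),k)\simeq\big(\on{Mat}_m(R)^{\otimes m}\big)^{S_m}\fmod.
$$
This is the elliptic counterpart of Mautner's equivalence.
\end{example}

\section{Lie algebra reminders}\label{rem}

Let $H$ be a reductive group, connected unless we say otherwise, with nilpotent cone $\cN_H\subset\fh\simeq\fh^*$. Let $\Ch(H)$ be the category of perverse sheaves on $\fh/H$ with singular support in $\fh\times\cN_H$. A \emph{ball} $U\subset\fh$ is the set of elements whose eigenvalues in a fixed faithful representation have modulus less than a given radius.

A nilpotent covector commuting with $x$ is orthogonal to $x$ and to $\fz(\fh)$. So objects of $\Ch(H)$ are conic and constant along $\fz(\fh)$, and restriction to any ball is an equivalence
\begin{equation}\label{ball}
\Ch(H)\simeq\Perv_\cN(U/H,k).
\end{equation}
This also holds for disconnected $H$. The Fourier--Sato transform is an equivalence $\FT:\Perv_H(\cN_H,k)\to\Ch(H)$ \cite[5.5.5, 10.3.18]{KS}.

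A parabolic with Levi factor $M$ gives maps $\fm/M\xleftarrow{q}\fp/P\xrightarrow{p}\fh/H$. The functor $\Ind_M^H=p_*q^*$ and its two adjoints are transitive and commute with $\FT$ \cite[\S\S2.3--2.4]{AHJR1}; the proofs are formal and apply to any $k$. Let $\fm^\reg$ be the set of $x\in\fm$ with $Z_H(x_s)\subset M$. Over $\fm^\reg$, the map $q$ is an isomorphism and $p$ is \'etale, so both adjoints agree there with pullback along $\fm^\reg/M\to\fh/H$. Now $\fm^\reg$ contains a central translate of a small ball, on which this map is an open embedding. By \eqref{ball}, the two adjoints are isomorphic and exact. We denote them by $\Res_M^H$. Thus $\Ind_M^H$ and $\Res_M^H$ are exact biadjoint functors between $\Ch(M)$ and $\Ch(H)$.

Let $k$ be an algebraically closed field. An object is \emph{cuspidal} if all its proper restrictions vanish, and a pair $(\cO,\cE)$ is cuspidal if $\IC(\cO,\cE)$ is. The simple cuspidal objects of $\Ch(K)$ are the sheaves
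$$
\cC=\IC(\fz(\fk)+\cO,k\boxtimes\cE)
$$
with $(\cO,\cE)$ cuspidal \cite[Corollary 2.12]{AHJR1}.

The definitions of Section~\ref{main} apply to $\fh/H$, even for disconnected $H$. The group $H$ replaces $\cG$, and the flats are the spaces $\fz(\fk)$ for Levi subgroups $K\subset H^\circ$. We obtain data $c=(K,\cO,\cE)$, finite groups $W_c^H$, algebras $\BH_c^H$, and functors $\cL_c^H$ to local systems on the Lusztig strata $\cY_c^H$. The boundary of a Lusztig stratum is a union of strata of smaller dimension. By Clifford theory, $\cL_c^H$ is exact and fully faithful, with image closed under subquotients.

For connected $H$, put $\cI_c^H=\Ind_K^H\cC$. Over $\cY_c^H$, the proper map defining this sheaf is the covering $(\fz(\fk)^\reg\times\cO)/K\to\cY_c^H$, and
\begin{equation}\label{small}
\cI_c^H\simeq j_{!*}\cL_c^H(\BH_c^H)
\end{equation}
by \cite[\S2.6]{AHJR1}. For principal $c$ this is the smallness of the Grothendieck--Springer map, and holds over any $k$. We note two consequences. First, every simple object is a quotient of some $\cI_c^H$, by adjunction, and so has the form $j_{!*}\cL_c^H(\rho)$. Second, let $K\subset M\subset H$, and let $\cK\in\Ch(M)$ be supported on the closure of $\cY_c^M$, with restriction $\cL_c^M(\rho)$. Base change gives a natural isomorphism
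\begin{equation}\label{generic}
(\Ind_M^H\cK)|_{\cY_c^H}\simeq\cL_c^H(\BH_c^H\otimes_{\BH_c^M}\rho).
\end{equation}

Now suppose $\ell$ is rather good for $H$. We use the following results of \cite{AHJR4}. They are stated there over sufficiently large finite fields and extend to $k$ by change of scalars. For $\ell=0$ they are due to Lusztig.
\begin{itemize}
\item[(a)] The component groups of nilpotent centralizers have order prime to $\ell$, so irreducible equivariant local systems match those in characteristic zero. A $0$-cuspidal pair is cuspidal, and conversely if $H$ is semisimple and simply connected (\S\S2.1, 2.3).
\item[(b)] The group $H/Z(H)^\circ$ has a finite cover $H_1\times H_2$, for which $\ell$ is rather good, with $H_1$ of type $A$ and $H_2$ simply connected (\S2.4).
\item[(c)] Distinct cuspidal pairs have distinct central characters, and $\FT\IC(\cO,\cE)\simeq\cC$ (\S2.5).
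\item[(d)] Suppose the $0$-cuspidal pairs of all Levi subgroups are clean. Then $\Ch(H)=\bigoplus_c\cB_c^H$, where $c$ runs over the classes of $0$-cuspidal data and $\cB_c^H$ is the Serre subcategory generated by $\cI_c^H$ (Theorem 1.6). Cleanness holds in general once it is known for simply connected quasi-simple groups of types $B$, $C$, $D$ and odd $\ell$ (Theorem 1.3 and Remark 1.5).
\end{itemize}

Finally, let $c$ be $0$-cuspidal. The sheaf $\FT^{-1}\cI_c^H$ is supported on the closure of the orbit $\cO^H$ induced from $\cO$. By \cite[Theorem 9.2]{Lu}, $N_H(K)$ preserves $(\cO,\cE)$, and the restriction of this sheaf to $\cO^H$ is an \emph{irreducible} local system $\cE^H$, up to shift. Irreducibility passes from characteristic zero to $k$ by (a), since $\cE^H$ is obtained from $\cE$ by a pullback and a finite covering. In setting (I), $\cO^H$ is the regular orbit and $\cE^H$ is constant of rank one.

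\section{Further arguments}\label{proofs}

\subsection{Projective objects on Lie algebras}

Let $H$ be possibly disconnected and let $\rho\in\BH_c^H\fmod$. If $k$ is not a field, assume $\rho$ is free over $k$. Choose a $k$-split embedding of $\rho$ into a finite free $\BH_c^H$-module $I$, and set
$$
\J_c^H(\rho)={}^pj_*\cL_c^H(\rho)\cap j_{!*}\cL_c^H(I)\ \subset\ {}^pj_*\cL_c^H(I).
$$

\begin{lemma}\label{J}
(1) The subobject $\J_c^H(\rho)\subset{}^pj_*\cL_c^H(\rho)$ does not depend on $I$. The functor $\J_c^H$ is fully faithful and takes values in $\Ch(H)$.

(2) For connected $H$, we have $\Res_M^H\J_c^H(\rho)\simeq\bigoplus_{c'}\J_{c'}^M(\rho|_{\BH_{c'}^M})$. Here $c'$ runs over the $M$-classes of data in $M$ that are $H$-conjugate to $c$, and $\rho$ is transported by conjugation.

(3) Both $\J_c$ and $j_{!*}\cL_c$ take induction of modules from $M$ to $H$ to the functor $\Ind_M^H$. They take induction from $H^\circ$ to $H$ to pushforward along $\fh/H^\circ\to\fh/H$.
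\end{lemma}

\begin{proof}
Free modules are injective relative to $k$-split embeddings, so any map $\rho\to\rho'$ extends to $I\to I'$. This gives independence and functoriality. A map into $\J_c^H(\rho)$ is determined by its restriction to $\cY_c^H$, which gives full faithfulness. By \eqref{small}, $\J_c^H(\rho)$ is a subobject of a nilpotent sheaf.

For (2), $\Res_M^H$ is restriction to an open substack, and a free module stays free over the algebra of a subgroup.

For (3), the case of free modules follows from \eqref{small} and transitivity, and \eqref{generic} identifies the effect on morphisms. In general, $\J_c(\rho)$ is the kernel and $j_{!*}\cL_c(\rho)$ is the image of a map between the sheaves attached to free modules. Exactness of induction finishes the proof.
\end{proof}

We next verify the hypothesis of (d).

\begin{lemma}\label{blocks}
In setting (II), $\Ch(H)=\bigoplus_c\cB_c^H$. The only simple object of $\cB_c^H$ that can be cuspidal is $\cD_c^H=\FT\IC(\cO^H,\cE^H)$.
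\end{lemma}

\begin{proof}
Let $H$ be quasi-simple of type $B$, $C$ or $D$, and let $\ell$ be odd. A noncuspidal simple object has the form $j_{!*}\cL_b^H(\rho)$ for a cuspidal datum $b$, not necessarily $0$-cuspidal, with Levi $K\ne H$. The group $W_b^H$ acts on $\fz(\fk)$ by signed permutations. A Sylow $\ell$-subgroup has odd order, so the sum $s$ of the translates of a basis vector under it is nonzero. Then $M=Z_H(s)$ is a proper Levi subgroup, and $W_b^M$ has index prime to $\ell$ in $W_b^H$. Thus $\rho$ is a summand of $\BH_b^H\otimes_{\BH_b^M}\rho$. By Lemma~\ref{J}(3), our simple object is a summand of a sheaf induced from $M$.

Apply $\FT^{-1}$. By adjunction, a simple cuspidal sheaf on $\cN_H/H$ has no maps of any degree to a noncuspidal simple sheaf. By (c), it has none to a different cuspidal one. So it has no maps to any complex supported on the boundary of its orbit, and it is clean. Now (d) gives the decomposition for all $H$.

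For the last claim we may assume $H=H_1\times H_2$ as in (b). A cuspidal pair of $H_2$ is $0$-cuspidal by (a), and so is alone in its block. A cuspidal pair of $H_1$ lives on the regular orbit \cite[Theorem 6.3]{AHJR2}. Thus a cuspidal pair in the block of $c$ lives on the largest orbit occurring in that block, which is $\cO^H$.
\end{proof}

In setting (I), we instead let $\cB_c^H\subset\Ch(H)$ consist of the objects on which $Z(H)$ acts trivially. It is closed under sums and subquotients. These subcategories are preserved by induction and restriction, because $Z(M)=Z(H)Z(M)^\circ$. In both settings, with $i$ the inclusion of $\cO^H$, put
$$
\cP_c^H=\FT\big({}^pi_!\,\cE^H[\dim\cO^H]\big).
$$
For principal $c$ over a field, compare part (2) below with \cite[Corollary 5.2]{AM}.

\begin{lemma}\label{proj}
(1) There is a unique character $\eps^H$ of $\BH_c^H$ with $\cP_c^H\simeq\J_c^H(\eps^H)$. It restricts to $\eps^M$ for every Levi $M\supset K$. In (I) it is the sign character.

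(2) The objects $\Ind_M^H\cP_c^M$, for Levi subgroups $M\supset K$, are projective in $\cB_c^H$.

(3) In (II) they generate $\cB_c^H$. In (I) they generate $\Ch(H)$ if $H$ has type $A$ and connected center.
\end{lemma}

\begin{proof}
\emph{Step 1: projectivity.} The object $\cP_c^H$ lies in $\cB_c^H$; in (II) this is because it has simple head $\cD_c^H$. On $\cB_c^H$ it represents the multiplicity space of $\cE^H$ in $\FT^{-1}(-)|_{\cO^H}$. This functor is exact. In (II) this follows from (a), and in (I) from the connectedness of regular nilpotent centralizers in adjoint groups. Since $\Res$ is exact, (2) follows.

In (II), every simple object is a quotient of the induction of a simple cuspidal one. By Lemma~\ref{blocks} it is therefore a quotient of some $\Ind_M^H\cP_{c'}^M$. This object lies in $\cB_{c'}^H$, which proves the first half of (3).

\emph{Step 2: restriction.} In Steps 2 and 3, $k$ is an algebraically closed field. Then $\dim\Hom(\cP_c^H,\cF)$ is the multiplicity $[\cF:\cD_c^H]$ for $\cF\in\cB_c^H$. Let $\cK\in\cB_{c'}^M$ be simple. If $[\Ind_M^H\cK:\cD_c^H]\neq0$, then $c'$ is conjugate to $c$. Moreover $\cK=\cD_{c'}^M$, since any other simple object has a smaller orbit and induction of orbits preserves codimension. In that case the multiplicity is one, because $[\cI_c^H:\cD_c^H]=[\cI_{c'}^M:\cD_{c'}^M]=1$. By adjunction this determines the head of the projective object $\Res_M^H\cP_c^H$. With $c'$ as in Lemma~\ref{J}(2), we get
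\begin{equation}\label{resP}
\Res_M^H\cP_c^H\simeq\bigoplus_{c'}\cP_{c'}^M,\qquad\text{and in particular}\qquad\Res_K^H\cP_c^H\simeq\cC.
\end{equation}

\emph{Step 3: proof of (1) over a field.} The algebra $\End(\cI_c^H)=(\BH_c^H)^\op$ acts on the line $\Hom(\cP_c^H,\cI_c^H)$ by a character $\eps^H$. A nonzero element of this line factors through the corresponding eigensubsheaf, giving
$$
u:\cP_c^H\to\J_c^H(\eps^H).
$$
The map $u$ is nonzero on $\cY_c^H$. There its target is irreducible, and by \eqref{resP} its source has the same rank. So $u$ is an isomorphism on $\cY_c^H$.

We argue by induction on the semisimple rank. Let $M$ be a proper Levi. By \eqref{resP} and Lemma~\ref{J}(2), $\Res_M^Hu$ is a sum of maps between objects in the images of the fully faithful functors $\J_{c'}^M$. These maps are isomorphisms on the strata $\cY_{c'}^M$, so they are isomorphisms. This shows that $\eps^H$ restricts to $\eps^M$, and that the kernel and cokernel of $u$ are cuspidal.

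In (II), their only possible composition factor is $\cD_c^H$. It occurs once in the source and at most once in the target, and it is a quotient of the image. So $u$ is an isomorphism.

In (I), we may assume $H$ adjoint of rank $r\ge1$. Put $n=\dim\cN_H$. Then $\FT^{-1}\cP_c^H=k_{\cN_H}[n]$, and $\FT(-)|_{\cN_H}$ is an autoequivalence of the equivariant derived category of $\cN_H$ \cite[Proposition 5.1, Theorem 4.2]{AM}. It permutes the simple cuspidal sheaves, and sends the skyscraper $\delta$ at the origin to $k_{\cN_H}[n+r]$. So for each simple cuspidal $\cK$ there is a simple cuspidal $\cK'$ with
$$
\Hom(\cK,k_{\cN_H}[n+a])=\Hom(\cK',\delta[a-r])=0\qquad(a=0,1),
$$
where we use that $\delta$ is not cuspidal. Hence $u$ is injective and its cokernel splits off. But $\J_c^H(\eps^H)$ has no nonzero subobject supported away from the regular semisimple locus, so the cokernel is zero.

To identify $\eps^H$ in (I), we may assume $r=1$ and $\ell\ne2$. Then $\J_c^H$ of the trivial character is $\FT\delta\not\simeq\cP_c^H$, so $\eps^H=\sgn$.

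\emph{Step 4: rings.} Suppose a constructible complex over $\Z$ becomes perverse over every algebraically closed field. Then it becomes perverse over every $k$, since the hypothesis bounds the Tor-amplitudes of its stalks and costalks along strata. In particular $k_{\cN_H}[n]$ is perverse. It equals $\FT^{-1}\cP_c^H$, since the irregular nilpotents have codimension at least two.

Work first over $\Z$. Adjunction for the Springer resolution gives a generator $u$ of $\Hom(\cP_c^H,\cI_c^H)=\Z$, which is nonzero over every field. By Step 3, $W_c^H$ acts on it by the sign character. So the endomorphisms $w-\sgn(w)$ induce a map
$$
u':\on{Cone}(u)\to\bigoplus_w\cI_c^H.
$$
By Step 3, the cones of $u$ and $u'$ are perverse over every algebraically closed field, and hence over $k$. Thus over $k$ the sheaf $\cP_c^H$ is the common kernel of the $w-\sgn(w)$, which is $\J_c^H(\sgn)$.

Finally let $H$ have type $A$ and connected center. Then every prime is rather good and every $0$-cuspidal datum is principal. The functor $\Hom(\Ind_M^H\cP_c^M,-)$ is a shifted stalk of $\FT^{-1}\Res_M^H$. It extends to a $t$-exact functor on nilpotent complexes that commutes with derived change of scalars. If all these functors kill $\cF$, then by the first half of (3) we have $\cF\otimes^L_kk'=0$ for every algebraically closed field $k'$ over $k$. So $\cF=0$. Since $\Ch(H)$ is Noetherian, the projective objects in (2) generate it.
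\end{proof}

\subsection{Charts and flats}

Each point of $\cX$ has a unique polystable point in its closure \cite{Ra}. Let $\pi:\cX\to X$ be the resulting map to the coarse moduli, which we give the quotient topology. In degree zero, the next lemma is a form of the uniformization in \cite{LN}.

\begin{lemma}\label{chart}
Let $v$ be polystable and let $U\subset\fh_v$ be a sufficiently small ball. Then $\xi\mapsto v+\xi$ defines an open embedding $U/A_v\to\cX$ that matches nilpotent covectors. Its image is $\pi^{-1}(B)$ for an open set $B\subset X$, and these sets form a basis of neighborhoods of $\pi(v)$.
\end{lemma}

\begin{proof}
Choose a faithful representation $\bigoplus V_i$ of $G$ with each $V_i$ irreducible. The bundle of algebras associated to $\bigoplus\End V_i$ is flat unitary \cite{Ra,AB}, so it is a sum of degree zero line bundles. A gauge transformation $g$ from $v+\xi$ to $v+\xi'$ is a section of this bundle satisfying
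$$
\partial_{\bar\zeta}\,g+\theta g=0,\qquad\theta g=\xi'g-g\xi.
$$
The endomorphism $\theta$ is holomorphic, so it acts by a constant matrix on each isotypic summand. Its eigenvalues are small when $\xi,\xi'\in U$. On a degree zero line bundle, $\partial_{\bar\zeta}$ is diagonalized by Fourier series. Its spectrum is a translate of a lattice, and contains $0$ only for the trivial bundle. So for small $U$, the operator $\partial_{\bar\zeta}+\theta$ is invertible on the complement of the holomorphic sections. Hence $g\in A_v$ and $g\xi g^{-1}=\xi'$.

For $\xi=\xi'$, the same computation shows that $\on{ad}\xi:\fh_v\to\fh_v$ is quasi-isomorphic to the Dolbeault complex of the adjoint bundle of $v+\xi$. So our map is \'etale, and hence an open embedding. It identifies the covectors at $v+\xi$ with the centralizer of $\xi$ in $\fh_v$, preserving nilpotence.

A bundle is semistable, or polystable, exactly when its adjoint bundle is \cite{AB}. For any $\xi\in\fh_v$, the adjoint bundle of $v+\xi$ is filtered by degree zero line bundles, and it is their direct sum if $\xi$ is semisimple. Since $\xi_s$ lies in the closure of the orbit of $\xi$, we get $\pi(v+\xi)=\pi(v+\xi_s)$ with $v+\xi_s$ polystable. So the image, being open, is a union of fibers of $\pi$. Finally, every invariant open neighborhood of $0\in\fh_v$ contains a ball.
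\end{proof}

We call such a set $B$ a \emph{chart} centered at $v$. By \eqref{ball}, the nilpotent perverse sheaves over it form the category $\Ch(A_v)$.

\begin{lemma}\label{flats}
(1) All points of flats are polystable. The map $F\mapsto H_F$ is a bijection from the flats through $v$ to the Levi subgroups of $H_v$, and $F=v+\fz(\fh_F)$. A flat meeting $v+U$ passes through $v$.

(2) Let $F'\subset F$ be flats and $\Sigma\subset F$ a subset. There is a smallest flat $F'\vee\Sigma$ containing $F'$ and $\Sigma$, and $H_{F'\vee\Sigma}$ is the pointwise stabilizer of $\Sigma$ in $H_{F'}$.

(3) Let $S=Z(H_F)^\circ$. The lattice $\Hom(E,S)\simeq\pi_1(E)\otimes X_*(S)$ lies in $N_F$, commutes with $H_F$, acts cocompactly on $F$ by translations, and has finite index in $N_F/H_F$.

(4) Up to $\cG$, there are finitely many flats and nested pairs of flats, and exactly one flat with $H_F$ a torus.

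(5) A prime that is rather good for $G$ is rather good for every $H_v$.
\end{lemma}

\begin{proof}
(1) Polystability was shown in the last proof. Let $F=v_0+\fz$, with $\fz=\fz(\fh_{v_0})$, and let $v\in F$. The pointwise stabilizer of $F$ is $Z_{A_v}(\fz)$. So $H_{v_0}=H_F=Z_{H_v}(\fz)$ is a Levi subgroup of $H_v$. Conversely, Lemma~\ref{chart} shows that the polystable points of $v+U$ are the $v+s$ with $s$ semisimple, and that $H_{v+s}=Z_{H_v}(s)$. Every Levi subgroup arises this way. A Levi subalgebra of $\fh_{v+s}$ has $s$ in its center, which gives the last claim.

(2) Take $v\in F'^{\,\reg}$. The centralizer in $H_v$ of $\Sigma-v\subset\fz(\fh_F)$ is a Levi subgroup. Apply (1).

(3) The torus $S$ defines a reduction of $v\in F^\reg$ to the Levi subgroup $L=Z_G(S)$. The group $H_F$ preserves this reduction, so it commutes with $Z(L)^\circ\subset H_v$. Hence $S=Z(L)^\circ$. Continuous homomorphisms $E\to S$ are central gauge transformations of the reduction, and they translate $F$ by a full lattice.

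The centralizer of $S$ in $N_F$ has finite index, since $N_G(S)/L$ is finite, and it acts on $F$ by translations. If $s$ is such a translation and $\chi$ is a character of $L$, then $\bar\partial+\chi(s)$ defines the trivial line bundle. So these translations form a discrete group. The kernel of the action is an algebraic group with identity component $H_F$. This proves (3).

(4) Maximal tori of $H_v$ are conjugate. So by (1), the images in $X$ of the $\cG$-classes of flats with $H_F$ a torus are open and form a partition. As $X$ is connected, there is one class. By (3), $X$ is then covered by finitely many charts, and (1) gives finiteness.

(5) A prime $\ell$ is good if and only if $\Z\Phi/\Z\Psi$ has no $\ell$-torsion for all $\Psi\subset\Phi$ \cite[I.4]{SS}. So it is rather good if and only if $X^*(T)/\Z\Psi$ has none. By the proof of (3), a maximal torus of $H_v$ has the form $S=Z(L)^\circ$, and we may assume $T\subset L$. Any set $\Psi$ of roots of $H_v$ is the restriction to $S$ of some $\widetilde\Psi\subset\Phi$. Then $X^*(S)/\Z\Psi$ is the quotient of $X^*(T)/\Z(\Phi_L\cup\widetilde\Psi)$ by a finite subgroup, so it has no $\ell$-torsion.
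\end{proof}

We obtain a Jordan decomposition, as in \cite{FM,FGL}. By Lemma~\ref{chart}, every semistable operator has the form $v+e$ with $v$ polystable and $e\in\fh_v$ nilpotent. This form is unique. Indeed, if $v+e=v'+e'$, then $v'=gv$ for some $g\in\cG$. As $g^{-1}$ carries $v+e$ to $v+g^{-1}e'g$, the lemma gives $g\in A_v$.

It follows that the stacks $(F^\reg\times\cO)/N_{F,\cO}$ partition $\cX$. Over a chart centered at $v$, each is the union of the Lusztig strata of $U/A_v$ indexed by the $\cG$-translates of $(F,\cO)$ through $v$. These have equal dimension, so their union is locally closed.

\begin{proof}[Proof of Theorem~\ref{simples}(1)]
The functor $\cL_c$ is fully faithful and preserves simple objects, by Clifford theory and the connectedness of $F^\reg$. The same holds for $j_{!*}$. Over a chart, the pullback of $j_{!*}\cL_c(\rho)$ to $\fh_v/H_v$ embeds into a sum of sheaves \eqref{small}, so it is nilpotent.

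Let $\cF$ be simple and nilpotent. Its composition factors over each chart are middle extensions from Lusztig strata. Among the strata occurring in this way, choose $\cY=(F^\reg\times\cO)/N_{F,\cO}$ of maximal dimension, and put $K=H_F$. Near $\cY$, the sheaf $\cF$ is a shifted local system $\cL$ on $\cY$. Hence $\cF=j_{!*}\cL$ with $\cL$ irreducible.

Near any $v\in F$, the pullback of $\cL$ to $F^\reg\times\cO$ agrees with $\Res_K^{H_v}\cF$, which is constant along $F$. So $\cL$ extends over $F\times\cO$. Since $F$ is contractible, it comes from $\cO/N_{F,\cO}$. For $v\in F^\reg$, the object of $\Ch(K)$ defined by $\cF$ is supported on $\fz(\fk)+\cN_K$. This set misses $\fm^\reg$ for each proper Levi $M\subset K$, so the object is cuspidal. Clifford theory for the finite normal subgroup $\pi_1(\cO/K)\subset\pi_1(\cO/N_{F,\cO})$ now gives $\cL\simeq\cL_c(\rho)$, with $(c,\rho)$ unique up to conjugacy.
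\end{proof}

\subsection{Gluing}

Fix $c=(F,\cO,\cE)$ in setting (I) or (II). Let $\widehat W_c$ be the group of homogeneous units of $\BH_c$, a central extension of $W_c$ by $k^\times$. For a flat $F'\subset F$, put $W^{F'}=W_c^{H_{F'}}$ and $\eps^{F'}=\eps^{H_{F'}}$. We lift $W^{F'}$ to $\widehat W_c$ as the group of homogeneous units on which $\eps^{F'}$ is $1$. By Lemma~\ref{proj}(1), these lifts are compatible with inclusions and with conjugation. By Lemma~\ref{flats}(2),
$$
W^{F_1}\cap W^{F_2}=W^{F_1\vee F_2}.
$$

For an open set $B\subset X$, let $F'_B$ be its preimage in $F'$. A \emph{Mackey system} over $B$ consists of:
\begin{itemize}
\item a local system $\sm_{F'}$ of finitely generated $k$-modules on $F'_B$ for each flat $F'\subset F$;
\item an action of $\widehat W_c$ on this family, covering its action on $F$, in which $k^\times$ acts by scalars and $W^{F'}$ acts trivially on $\sm_{F'}$;
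\item for $F_0\subset F_1$, equivariant maps $r:\sm_{F_0}\to\sm_{F_1}|_{F_0}$ and $t:\sm_{F_1}|_{F_0}\to\sm_{F_0}$, which are transitive and are the identity when $F_0=F_1$.
\end{itemize}
We require that $tr=[W^{F_0}:W^{F_1}]$. For $F_0\subset F_1\cap F_2$, we also require that the map $rt:\sm_{F_1}|_{F_0}\to\sm_{F_2}|_{F_0}$ through $\sm_{F_0}$ equal
$$
\sum_{w\in W^{F_2}\backslash W^{F_0}/W^{F_1}}
\big(\sm_{F_1}\xrightarrow{w}\sm_{wF_1}\xrightarrow{r}\sm_{F_2\vee wF_1}\xrightarrow{t}\sm_{F_2}\big).
$$
All of this is local on $X$, so Mackey systems form a stack $\Mack_c$ of abelian categories with exact restriction functors.

Let $\Loc_c(B)$ be the category of $\widehat W_c$-equivariant local systems of finitely generated $k$-modules on $F_B$ on which $k^\times$ acts by scalars. Such a local system $\rho$ gives a Mackey system $F'\mapsto(\rho|_{F'})^{W^{F'}}$, with $r$ the inclusion and $t$ the transfer. Let $\Perm_c(B)\subset\Loc_c(B)$ consist of those $\rho$ whose stalk at each $v\in F_B$ is a finite direct sum of modules
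\begin{equation}\label{perm}
\BH_c^{A_v}\otimes_{\BH_c^{F'}}\eps^{F'},\qquad v\in F'\subset F.
\end{equation}
If this holds at the center of a chart, it holds at all points of $F\cap(v+U)$. This follows from the double coset formula for finite groups and Lemma~\ref{flats}(2).

The next lemma is Yoshida's theorem \cite{Yo} in our situation.

\begin{lemma}\label{yoshida}
We have $\Mack_c(X)\simeq\BS_c\fmod$. If $B$ is a chart, then $\Perm_c(B)\to\Mack_c(B)$ is fully faithful, its image consists of projective objects, and every object is the cokernel of a map between two of them.
\end{lemma}

\begin{proof}
Flats are contractible. So a Mackey system over $X$ is a linear functor on the category whose objects are the flats in $F$, and whose morphisms are presented by the generators and relations above. Using the relations, any morphism from $F_1$ to $F_2$ is a linear combination of composites $t\circ r\circ w$ with $w\in\widehat W_c$. By transitivity and the relation for $tr$, we may take the intermediate flat to be $F_2\vee wF_1$. Up to a scalar, the composite then depends only on the class of $w$ in $W^{F_2}\backslash W_c/W^{F_1}$.

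On the systems of invariants $\rho^{W^{F'}}$, these composites act as the double coset operators. Those form a basis of the homomorphisms between the two induced modules that represent the invariants. Hence the presented category is opposite to the category of the modules $\BH_c\otimes_{\BH_c^{F'}}\eps^{F'}$. This proves the first claim.

Let $B$ be a chart centered at $v$. By Lemmas~\ref{chart} and \ref{flats}(1), we have an isomorphism of orbifolds
$$
F_B/W_c\simeq\coprod_{c'}\big(F_{c'}\cap(v+U)\big)/W_{c'}^{A_v}.
$$
Here $c'$ runs over the $A_v$-classes of $\cG$-translates of $c$ whose flat $F_{c'}$ passes through $v$. Every flat meeting $v+U$ meets it in a convex set containing $v$. So the first argument applies to each finite group $W_{c'}^{A_v}$, and identifies the modules \eqref{perm} with the representable functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schur}]
The functor $\cL_c$ makes sense on $\Loc_c(B)$ for any open $B$. Let $\rho\in\Perm_c(B)$, or any $\rho\in\Loc_c(B)$ if $k$ is a field. Over each chart in $B$, Lemma~\ref{J} defines a nilpotent subobject of ${}^pj_*\cL_c(\rho)$. These subobjects are independent of choices, and they are compatible with passing to a smaller chart, since free modules restrict to free modules. So they glue to functors
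$$
\J_c:\Perm_c(B)\to\Perv_\cN(\pi^{-1}(B),k)
$$
that commute with restriction.

For a chart $B$, Lemma~\ref{yoshida} shows that $\J_c$ has a right exact extension $\cS_c$ to $\Mack_c(B)$, unique up to unique isomorphism. Restriction is exact on both sides, so by uniqueness these extensions are coherently compatible with inclusions of charts. Charts form a basis of $X$, and perverse sheaves form a stack. We therefore obtain a right exact morphism of stacks
$$
\cS_c:\Mack_c\to\Perv_\cN(\pi^{-1}(-),k).
$$
Its value on $X$ is the desired functor. The same uniqueness shows that
\begin{equation}\label{fiber}
\cS_c(\sm)|_{\cY_c}\simeq\cL_c(\sm_F).
\end{equation}
For a morphism of stacks, being fully faithful or an equivalence is a local property. So it remains to work over a chart centered at $v$, where the target is $\Ch(A_v)$.

Let $f:\fh_v/H_v\to\fh_v/A_v$ be the natural finite covering. By Lemmas~\ref{J}(3) and \ref{proj}(1), $\J_c$ sends the modules \eqref{perm} to the objects
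\begin{equation}\label{gens}
f_*\Ind_M^{H_v}\cP_{c'}^M,\qquad M=H_{F'}.
\end{equation}
The functor $f_*$ is left adjoint to the exact faithful functor $f^*$. So by Lemma~\ref{proj}(2), these objects are projective in a full subcategory closed under sums and subquotients. In (I) it consists of the $\cF$ with $f^*\cF\in\cB_{c'}^{H_v}$. In (II) it is all of $\Ch(A_v)$, by Lemmas~\ref{flats}(5) and \ref{blocks}.

For each $c'$, the functor $\J_{c'}^{A_v}$ is fully faithful. In (I) there is only one class $c'$. In (II), Lemma~\ref{blocks} shows that there are no nonzero maps between objects \eqref{gens} belonging to different $A_v$-classes of data. Thus $\cS_c$ is fully faithful on a family of projective generators and takes them to projective objects. Taking presentations, we see that $\cS_c$ is fully faithful. In (II), so is $\bigoplus_c\cS_c$.

Such a functor is an equivalence as soon as the objects \eqref{gens} generate $\Ch(A_v)$. In (II) they do by Lemma~\ref{proj}(3), since every $0$-cuspidal datum of $H_v$ comes from a global one by Lemma~\ref{flats}(1). A group has type $A$ and connected center exactly when every prime is rather good for it. By Lemma~\ref{flats}(5) this property passes from $G$ to $H_v$, so Lemma~\ref{proj}(3) also gives (1).
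\end{proof}

\subsection{The remaining primes}

We first record the covector calculation of \cite[\S4]{BZN}. Consider the diagram $\Bun_L(E)\xleftarrow{q}\Bun_P(E)\xrightarrow{p}\Bun_G(E)$. If $p^*\phi=q^*\psi$ at some $P$-bundle, then $\phi$ is a section of $\fp$ with image $\psi$ in $\fl$. Therefore
\begin{equation}\label{covec}
p^*\phi=q^*\psi\quad\Longrightarrow\quad\big(\phi\text{ is nilpotent}\iff\psi\text{ is nilpotent}\big).
\end{equation}

Next, if a prime is not rather good for $G$, then it divides $|\pi_0Z(H_v)|$ for some $v\in V$. If it divides $|\pi_0Z(G)|$, take $v=0$. Otherwise it divides a coefficient $n_i$ of a highest root. Take $v=a\otimes\omega_i^\vee/n_i$, with $a\in\pi_1(E)$ primitive and $\omega_i^\vee$ the fundamental coweight. The roots of $H_v$ then span a sublattice of index $n_i$ in $\Z\Phi$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Choose a flat $F\subset V$ of maximal dimension such that $\ell$ divides $|\pi_0Z(K)|$, where $K=H_F$. Fix $v\in F^\reg$, and write $\cP^K$, $\cD^K$ for the objects attached to the principal datum.

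Let $A$ be the maximal $\ell$-quotient of $\pi_0Z(K)$, and view $k[A]$ as a local system on the regular nilpotent orbit. The Fourier transform $\widetilde\cP$ of its perverse $!$-extension is the projective cover of $\cD^K$ in $\Ch(K)$. It is indecomposable, and $Z(K)$ acts on it nontrivially. It surjects onto $\cP^K$, so it has full support.

Induction preserves central characters. So Step 2 of Lemma~\ref{proj} shows that $\Res_M^K\widetilde\cP$ is the projective cover of $\cD^M$ in $\Ch(M)$. For proper $M$ this is $\cP^M$, since $\ell$ does not divide $|\pi_0Z(M)|$. Hence the kernel of $\widetilde\cP\to\cP^K$ is cuspidal, and is supported on $\fz(\fk)+\cN_K$.

We now realize $\widetilde\cP$ as a summand of the pullback to $U/K$ of a global sheaf. Let $S=Z(K)^\circ$ and $L=Z_G(S)$. The $L/S$-bundle induced by $v$ has semisimple connected automorphism group $K/S$, and $\Ch(K/S)\simeq\Ch(K)$. Let $f$ be the finite covering, as above, over a chart centered at this bundle. The sheaf $\cK=\J(\sgn)$ on $\Bun_{L/S}^{ss,0}(E)$ satisfies $f^*\cK\simeq\cP^K$. Over the chart, replace it by
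$$
\cK\times_{f_*\cP^K}f_*\widetilde\cP.
$$
This changes nothing outside one closed fiber of $\pi$, so it defines a global nilpotent perverse sheaf. Its pullback under $f$ surjects onto the projective object $\widetilde\cP$, which is therefore a summand. Let $\cK'$ be the pullback of this sheaf to $\Bun_L^{ss,0}(E)$.

Choose a parabolic $P$ with Levi factor $L$, and restrict $p$ and $q$ to semistable bundles of degree zero. Then $q$ is smooth and $p$ is representable and proper \cite{Fr}. By \eqref{covec}, $\cF={}^pH^0(p_*q^*\cK')$ is nilpotent. Since $H_v=K$, the bundle associated to $\fg/\fp$ has no cohomology at $v+\xi$ for $\xi$ in a small ball $U\subset\fk$. So the $L$-bundles $v+\xi$ give a section of $p$ over $U/K$ along which $p$ is \'etale. Such a section is open and closed. Hence $\widetilde\cP$ is a summand of $\cF|_{U/K}$.

Suppose the image of $\cS_c$ is a direct factor, and write $\cF=\cF_1\oplus\cF_2$ accordingly, with $\cF_1$ in the image. By Theorem~\ref{simples}(1) and \eqref{fiber}, every simple object of full support is a subquotient of an object in the image. So $\cF_2$ does not have full support. By Krull--Schmidt, $\widetilde\cP$ is a summand of $\cF_1|_{U/K}$. But the latter is a quotient of objects on which $Z(K)$ acts trivially, a contradiction.
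\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro1}]
By Example~\ref{degzero} and Theorems~\ref{schur} and \ref{sharp}, only the last ``only if'' remains, and we may assume $\ell$ rather good. If $G$ is not as in (1), some prime other than $\ell$ divides some $|\pi_0Z(H_v)|$. Then $\Ch(H_v)$ has an object with nontrivial central character, so there is a nonprincipal $0$-cuspidal datum $c$. By Lemma~\ref{flats}(3), $\BH_c$ has a nonzero finite-dimensional module, and hence so does $\BS_c$. Now Theorem~\ref{schur}(2) shows that $\cS_E$ is not essentially surjective.
\end{proof}

\subsection{Unstable bundles}

It remains to see that extension across a Harder--Narasimhan stratum preserves nilpotence. For coefficients of characteristic zero this is proved in \cite[\S19]{AGKRRV}, using the contractions of Drinfeld and Gaitsgory \cite{DG}. We use the same geometry.

\begin{proof}[Proof of Theorem~\ref{simples}(2)]
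Order the strata in each component of $\Bun_G(E)$ so that initial segments are open. Let $\cU$ be an initial segment with last stratum $\cZ$, attached to a parabolic $P$ with Levi factor $L$, and let $P^-$ be the opposite parabolic. Over $\cX_L$, the bundle associated to the nilradical $\fu$ has positive slopes, so $H^1(\fu)=0=H^0(\fu^-)$. Put $\cV=\Bun_{P^-}(E)\times_{\Bun_L(E)}\cX_L$. The vanishing has the following consequences \cite{DG}.
\begin{itemize}
\item The map $\cZ\to\cX_L$ is a gerbe with connected unipotent stabilizers, so the two stacks have the same perverse sheaves.
\item The map $p:\cV\to\cU$ is smooth.
\item Over suitable smooth charts $B\to\cX_L$, the map $q:\cV\to\cX_L$ is a projection $B\times\C^n\to B$. A central cocharacter of $L$ acts linearly on $\C^n$ with positive weights, and $p$ is invariant under it.
\end{itemize}
The preimage $p^{-1}(\cZ)$ is closed, smooth, invariant and of codimension $n$, and it contains the zero section. By contraction it equals the zero section.

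At a point of the zero section, a covector $\phi$ of $\Bun_G(E)$ is a section of $\fp$. The restriction of $p^*\phi$ to the zero section is its Levi component $\psi$, and $\phi$ is nilpotent if and only if $\psi$ is. So a sheaf on $\cU$ supported on $\cZ$ is nilpotent if and only if the corresponding sheaf on $\cX_L$ is.

Now let $\cF$ be a nilpotent complex on $\cU\setminus\cZ$, and let $\cF_!$ be its extension by zero. Let $\Sigma\subset\C^n$ be the unit sphere in weight coordinates. The weighted scaling map $a:B\times\Sigma\times\R\to B\times\C^n$ is proper, and
$$
p^*\cF_!\simeq a_*\big((p^*\cF)|_{B\times\Sigma}\boxtimes k_{(0,\infty)}\big).
$$
Let $\phi$ lie in the singular support of $\cF_!$ at $p(b,0)$. By the estimates for proper images and external products \cite[5.4.4, 5.4.1]{KS}, the covector $(\psi,0)$ lies in the singular support of $(p^*\cF)|_{B\times\Sigma}$ at some $(b,s)$. Since $p^*\cF$ is constant along rays, $q^*\psi$ lies in its singular support at $(b,s)$. By \eqref{covec}, $\psi$ is nilpotent, and so is $\phi$. Thus $\cF_!$ is nilpotent.

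Perverse cohomology and subquotients do not enlarge singular support. Adding one stratum at a time, we conclude that middle extension from $\cZ$ preserves nilpotence. Conversely, a simple nilpotent perverse sheaf is the middle extension from the first stratum on which it is nonzero, and its restriction to that stratum is simple and nilpotent.
\end{proof}

Theorem~\ref{intro2} is the combination of Theorems~\ref{simples} and \ref{schur}(2).

\end{document}
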